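\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\kk}{\kappa}
\newcommand{\ep}{\varepsilon}

\title{\bf The seven integrable H\'enon--Heiles systems on the sphere and the hyperbolic plane, and their quantization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give integrable analogues, on the sphere $\mathbf S^2$ and the hyperbolic plane $\mathbf H^2$, of all seven integrable H\'enon--Heiles Hamiltonians. These are the three cubic systems and the four quartic systems
$$
\cH=\tfrac12(p_1^2+p_2^2)+\Omega_1q_1^2+\Omega_2q_2^2+\alpha\,(q_1^4+\beta_1q_1^2q_2^2+\beta_2q_2^4)
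$$
with $1:\beta_1:\beta_2$ equal to 1:2:1, 1:6:1, 1:6:8 or 1:12:16, each with its admissible frequencies and its additional linear and inverse-square terms. The curved potentials are explicit algebraic functions, and both the Hamiltonians and their integrals tend to flat ones as the curvature $\kk$ tends to zero. In five cases the integral is quartic in the momenta. These five systems come from four families of potentials on the complex sphere, whose integrability follows from a residue identity. We also prove that all seven curved systems are quantum integrable, with no correction to the potentials.
\end{abstract}

\section{Introduction}

Let $\cH=\frac12(p_1^2+p_2^2)+\cV(q_1,q_2)$ be an integrable Hamiltonian on the Euclidean plane. Ballesteros, Blasco, Herranz and Musso~\cite{BBHM} asked for a \emph{curved counterpart} of $\cH$. This is a family $\cH_\kk=\cT_\kk+\cV_\kk$, $\kk\in\mathbb R$, with second integrals $\cI_\kk$, subject to two requirements:
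\begin{itemize}
\item $\cT_\kk$ generates the geodesic flow of the surface of constant curvature $\kk$, which is $\mathbf S^2$ for $\kk>0$ and $\mathbf H^2$ for $\kk<0$.
\item As $\kk\to0$ from either side, $\cH_\kk$ tends to $\cH$ and $\cI_\kk$ tends to a second integral of $\cH$.
\end{itemize}

They solved this problem for the H\'enon--Heiles system of Korteweg--de Vries (KdV) type with frequencies in the ratio 1:2. Their solution perturbs the curved oscillator of~\cite{RS} by a curved Ramani--Dorizzi--Grammaticos (RDG) series, and its integral is quadratic in the momenta. They left open the KdV system with arbitrary frequencies, the Sawada--Kotera (SK) and Kaup--Kupershmidt (KK) systems, and the quantization. Rational perturbations of the KdV case were added in~\cite{BBH15}, and curved oscillators with any frequency ratio were found in~\cite{BHKN}; see the review~\cite{BBH19}.

The three cubic systems belong to a list of seven H\'enon--Heiles Hamiltonians selected by the Painlev\'e test~\cite{CMV}. The other four have quartic potentials. Once inverse-square terms are included, five of the seven need an integral of degree four, so they cannot be obtained by superposing separable potentials.

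In this paper we construct curved counterparts of the whole list, with all of its parameters, and prove their classical and quantum integrability (Theorem~\ref{main}). The principal new systems are the curved 1:6:1, 1:6:8 and 1:12:16 Hamiltonians. The first perturbs the Higgs oscillator~\cite{Higgs}, and the other two perturb the same 1:2 oscillator as the system of~\cite{BBHM}. The two separable cases, KdV and 1:2:1, follow easily from earlier work and are included to complete the list.

Our starting point is Hall's equation for quartic integrals at fixed energy~\cite{Hall}; see also~\cite{HS,KPRS}. Yehia and his collaborators obtained large families of solutions of this equation, some with special cases of constant curvature~\cite{Y1,Y2,YH}. Other systems on $\mathbf S^2$ with quartic integrals, mostly for metrics of variable curvature, appear in~\cite{HS,Valent,Tsiganov}. The solutions used here contain a logarithmic term. They extend the two-particle Inozemtsev system~\cite{Ino} and are related to the $B_2$ systems surveyed in~\cite{Oshima}. The energy is treated as a coupling constant, as in~\cite{HGDR,KMP}. We are not aware of an earlier curved counterpart of the three non-separable quartic families.

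Section 2 lists the flat systems, and Section 3 introduces the coordinates we need. Section 4 constructs four families of potentials on the complex sphere with quartic integrals. Section 5 derives the curved H\'enon--Heiles systems from them, and Section 6 contains remarks and open problems.

\section{The flat integrable H\'enon--Heiles Hamiltonians}

All parameters are real, and $\alpha\ne0$. The cubic potentials are
\begin{align}
\cV^{\rm KdV}&=\Omega_1q_1^2+\Omega_2q_2^2+\alpha(q_1^2q_2+2q_2^3)+\frac{\mu}{q_1^2},\label{f1}\\
\cV^{\rm SK}&=\Omega(q_1^2+q_2^2)+\alpha\bigl(q_1^2q_2+\tfrac13q_2^3\bigr)+\frac{\mu}{q_1^2},\\
\cV^{\rm KK}&=\Omega(q_1^2+16q_2^2)+\alpha\bigl(q_1^2q_2+\tfrac{16}3q_2^3\bigr)+\frac{\mu}{q_1^2}+\frac{\nu}{q_1^6},
\end{align}
and the quartic ones are
\begin{align}
\cV^{1:2:1}&=\Omega_1q_1^2+\Omega_2q_2^2+\alpha(q_1^2+q_2^2)^2+\frac{\mu}{q_1^2}+\frac{\lambda}{q_2^2},\\
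\cV^{1:6:1}&=\Omega(q_1^2+q_2^2)+\alpha(q_1^4+6q_1^2q_2^2+q_2^4)+\frac{\mu}{q_1^2}+\frac{\lambda}{q_2^2},\\
\cV^{1:6:8}&=\Omega(q_1^2+4q_2^2)+\alpha(q_1^4+6q_1^2q_2^2+8q_2^4)+\frac{\mu}{q_1^2}+\gamma q_2+\frac{\lambda}{q_2^2}+\frac{\nu}{q_1^6},\label{f6}\\
\cV^{1:12:16}&=\Omega(q_1^2+4q_2^2)+\alpha(q_1^4+12q_1^2q_2^2+16q_2^4)+\frac{\mu}{q_1^2}+\frac{\lambda}{q_2^2}+\nu\,\frac{q_1^2+4q_2^2}{q_1^6}.\label{f7}
\end{align}
In \eqref{f6} we require that \emph{either $\gamma=0$ or $\lambda=\nu=0$}.

The list of~\cite{CMV} corresponds to $\nu=0$ throughout and $\lambda=0$ in \eqref{f6}. Further rational terms of the kind shown are known to preserve integrability~\cite{Hiet,BBH15}, and our proof covers them too. The KdV and 1:2:1 systems have quadratic integrals. The integrals of the others have leading part $p_1^2p_2^2$ (SK and 1:6:1), $p_1^4$ (KK and 1:6:8), or $p_1^2(q_1p_2-q_2p_1)^2$ (1:12:16).

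\section{Geometry and elliptic coordinates on $\mathbf S^2$ and $\mathbf H^2$}

As in~\cite{BBHM}, we use ambient coordinates with $x_0^2+\kk\mathbf x^2=1$, where $\mathbf x^2=x_1^2+x_2^2$, and origin $O=(1,0,0)$. If $\pi_1,\pi_2$ are the momenta conjugate to $x_1,x_2$, then
$$
J_{0i}=x_0\pi_i,\qquad J_{12}=x_1\pi_2-x_2\pi_1,\qquad \cT_\kk=\tfrac12(J_{01}^2+J_{02}^2+\kk J_{12}^2).
$$
Flat limits are taken at fixed $(x_i,\pi_i)$ with $x_0\to1$, and these variables then become $(q_i,p_i)$.

To treat both signs of $\kk$ together, put $\ep^2=\kk$ and map the surface into the complex unit sphere $\xi^2+\eta^2+\zeta^2=1$ by one of the maps
\begin{align}
(\xi,\eta,\zeta)&=(\ep x_2,\ \ep x_1,\ x_0),\label{e1}\\
(\xi,\eta,\zeta)&=(x_0\cos\chi-\ep x_2\sin\chi,\ \ x_0\sin\chi+\ep x_2\cos\chi,\ \ \ep x_1),\qquad\chi\in\mathbb C.\label{e2}
\end{align}
Then $\cT_\kk=\kk\cT$, where $\cT$ is the kinetic energy of the unit sphere. In the coordinates $(\xi,\eta)$, the functions $\zeta p_\xi$ and $\zeta p_\eta$ generate rotations. Under \eqref{e1} and \eqref{e2}, their product $\cS=\zeta^2p_\xi p_\eta$ becomes, respectively,
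\begin{equation}
\cS=\frac{J_{01}J_{02}}{\kk},\qquad
\cS=\frac{\sin2\chi}{2\kk}\,(J_{01}^2-\kk J_{12}^2)-\frac{\cos2\chi}{\ep}\,J_{01}J_{12}.\label{S}
\end{equation}

The elliptic coordinates that diagonalize $\cS$ are defined by
$$
\xi=\sin s,\quad\eta=\sin t,\qquad\theta=s+t,\quad\phi=s-t,\qquad a=\cos\theta,\quad b=\cos\phi .
$$
They satisfy
\begin{equation}
ab=\zeta^2,\qquad b-a=2\xi\eta,\qquad a+b=2\cos s\cos t,\qquad\sin\theta\sin\phi=\xi^2-\eta^2.\label{ab}
\end{equation}
From $|\nabla s|^2=|\nabla t|^2=1$ and $\nabla s\cdot\nabla t=-\tan s\tan t$ we get $\nabla\theta\cdot\nabla\phi=0$, $|\nabla\theta|^2=4a/(a+b)$ and $|\nabla\phi|^2=4b/(a+b)$. Define $u,v$ by
\begin{equation}
\theta'(u)^2=4\cos\theta,\qquad\phi'(v)^2=4\cos\phi .\label{uv}
\end{equation}
The metric, its Laplacian and $\cS$ are then
\begin{equation}
(a+b)(du^2+dv^2),\qquad\Delta_S=\frac{\partial_u^2+\partial_v^2}{a+b},\qquad 2\cS=\frac{b\,p_u^2-a\,p_v^2}{a+b}.\label{metric}
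\end{equation}
Finally, if $y$ is any of $\xi,\eta,\zeta$, then $\Delta_Sh(y)=\bigl((1-y^2)h'(y)\bigr)'$. Hence
\begin{equation}
\Delta_S\log y=-1-y^{-2},\qquad\Delta_S\log(1-y^2)=-2.\label{logs}
\end{equation}

\section{Quartic integrals on the complex sphere}

Throughout this section functions are holomorphic, and subscripts $u,v$ on functions denote derivatives. To a function $F(u,v)$ we attach the one-forms
\begin{align*}
\omega&=(2F_{vv}F_{uvv}+F_{uv}F_{vvv})\,du+(2F_{uu}F_{uuv}+F_{uv}F_{uuu})\,dv,\\
\tilde\omega&=F_{uvvvv}\,du+F_{uuuuv}\,dv .
\end{align*}
Hall's equation is $d\omega=0$, and part (i) below is his criterion~\cite{Hall}.

\begin{proposition}\label{crit}
Let $\cH=(p_u^2+p_v^2)/(2\Lambda)+\cV$. Suppose that $F$ is affine in a parameter $E$, that $F_{uv}$ does not depend on $E$, and that
$$
U:=F_{uu}+F_{vv}=2\Lambda(\cV-E).
$$
\emph{(i)} If $\omega=de$, with $e$ affine in $E$, then substituting $E=\cH$ in
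\begin{equation}
X=(p_u^2+F_{uu})(p_v^2+F_{vv})+2F_{uv}\,p_up_v+\tfrac12F_{uv}^2+e\label{X}
\end{equation}
gives a quartic integral $\cI$ of $\cH$.

\noindent\emph{(ii)} If also $\tilde\omega=d\tilde e$, then $\hat\cH=-\hbar^2(2\Lambda)^{-1}(\partial_u^2+\partial_v^2)+\cV$ commutes with a fourth-order operator $\hat\cI$ whose principal symbol is the quartic part of $\cI$.
\end{proposition}

\begin{proof}
Let $G=F_{uu}F_{vv}+\frac12F_{uv}^2+e$ be the momentum-free term of $X$. The equation $de=\omega$ says that
\begin{equation}
G_u=(UF_{vv})_u+F_{uv}U_v,\qquad G_v=(UF_{uu})_v+F_{uv}U_u.\label{G}
\end{equation}
For $K=p_u^2+p_v^2+U=2\Lambda(\cH-E)$ we have
$$
\{X,K\}=2(F_{uvv}\,p_u+F_{uuv}\,p_v)K,
$$
because the cubic terms agree identically and the linear terms agree by \eqref{G}. So $X$ is conserved on the level $\cH=E$, which proves (i).

For (ii), put $\hat K=2\Lambda(\hat\cH-E)$, $\hat G=G-\frac12\hbar^2(F_{uuvv}+\tilde e)$ and
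\begin{equation}
\hat X=\hbar^4\partial_u^2\partial_v^2-\hbar^2\bigl(F_{vv}\partial_u^2+2F_{uv}\partial_u\partial_v+F_{uu}\partial_v^2+F_{uvv}\partial_u+F_{uuv}\partial_v\bigr)+\hat G.\label{Xq}
\end{equation}
We claim that
\begin{equation}
[\hat K,\hat X]=-2\hbar^2(F_{uvv}\partial_u+F_{uuv}\partial_v+F_{uuvv})\,\hat K.\label{comm}
\end{equation}
The terms of orders three and two agree identically. The terms of order one agree if and only if
$$
\hat G_u=(UF_{vv})_u+F_{uv}U_v-\tfrac12\hbar^2U_{uvv},\qquad
\hat G_v=(UF_{uu})_v+F_{uv}U_u-\tfrac12\hbar^2U_{uuv}.
$$
These equations follow from \eqref{G} and $d\tilde e=\tilde\omega$. The condition of order zero is the $u$-derivative of the first plus the $v$-derivative of the second. This proves \eqref{comm}.

Thus $(\hat\cH-E)\hat X=Z(\hat\cH-E)$ for an operator $Z$ that is polynomial in $E$. Write $\hat X=\sum_kX_kE^k$ and set $\hat\cI=\sum_kX_k\hat\cH^k$. Replacing each power of $E$ by the same power of $\hat\cH$, placed on the right, turns the last identity into $[\hat\cH,\hat\cI]=0$.
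\end{proof}

The next result supplies all the solutions we need.

\begin{proposition}\label{res}
Let $A$ and $R$ be polynomials with $\deg A\le6$ and $\deg R\le4$. Let $P(u)$ and $Q(v)$ be non-constant solutions of $P'^4=A(P)$ and $Q'^4=A(Q)$. For a constant $m$, put
$$
F=f(u)+g(v)+m\log(P-Q),\qquad f''=\frac{R(P)}{P'^2},\qquad g''=\frac{R(Q)}{Q'^2}.
$$
Then $\omega$ is the differential of a rational function of $P$ and $Q$. If $A$ has no simple root, the same holds for $\tilde\omega$.
\end{proposition}

\begin{proof}
Put $r=P-Q$, $L=\log r$ and $M=L_{uv}=P'Q'/r^2$. For two functions $G_1,G_2$ set $\Phi_1=P'^2G_1$, $\Phi_2=Q'^2G_2$ and
$$
\Theta[G_1,G_2]=\frac{(G_2M^2)_v}{M}\,du+\frac{(G_1M^2)_u}{M}\,dv
=r^2\,\partial_Q\!\Bigl(\frac{\Phi_2}{r^4}\Bigr)dP+r^2\,\partial_P\!\Bigl(\frac{\Phi_1}{r^4}\Bigr)dQ.
$$
Then $\omega=m\,\Theta[F_{uu},F_{vv}]$. Since $\partial_P\bigl(r^2\partial_P(\Phi/r^4)\bigr)=r\,\partial_P^2(\Phi/r^3)$, the form $\Theta$ is closed if and only if
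\begin{equation}
\partial_P^2\,\frac{\Phi_1}{(P-Q)^3}+\partial_Q^2\,\frac{\Phi_2}{(Q-P)^3}=0.\label{closed}
\end{equation}
This condition is linear, so we check it separately for $(f'',g'')$ and $(L_{uu},L_{vv})$.

For $(f'',g'')$ the left side of \eqref{closed} is twice the sum of the finite residues of
$$
\frac{R(z)}{(z-P)^3(z-Q)^3}.
$$
For $(L_{uu},L_{vv})$ we use $4P'^2P''=A'(P)$ to get
$$
\Phi_1=\frac{A'(P)}{4r}-\frac{A(P)}{r^2}=\frac{r^3}{4}\,\partial_P\frac{A(P)}{r^4},
$$
and similarly for $\Phi_2$. The left side of \eqref{closed} is now $3/2$ times the sum of the finite residues of
$$
\frac{A(z)}{(z-P)^4(z-Q)^4}.
$$
Both functions are $O(z^{-2})$ at infinity, so both sums vanish.

In both cases the coefficient of $dQ$ in $\Theta$ is $r^{-2}$ times a polynomial in $P$ and $1/r$. It therefore has a primitive in $Q$ that is polynomial in $P$ and $1/r$. Subtracting the differential of this primitive leaves a closed form $h(P)\,dP$. The rational function $h$ can have poles only on $P=Q$, so it is a polynomial. This proves the claim for $\omega$.

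Now put $\psi=\sqrt M$. Then $\tilde\omega=2m\,\Theta[\psi_{uu}/\psi,\ \psi_{vv}/\psi]$, and differentiation gives
$$
\frac{\psi_{uu}}{\psi}=\frac12(\log P')''+\frac{P''^2}{4P'^2}-2L_{uu}=\frac{\tilde R(P)}{P'^2}-2L_{uu},\qquad
\tilde R=\frac{A''}{8}-\frac{5A'^2}{64A}.
$$
The same formula holds in $v$. If $A$ has no simple root, then $A$ divides $A'^2$, so $\tilde R$ is a polynomial of degree at most four. The two cases already treated then apply.
\end{proof}

When $A$ is the square of a cubic with distinct roots, $P$ is a Weierstrass function and one recovers the Inozemtsev potential~\cite{Ino}. The 1:6:8, 1:12:16 and KK systems will use polynomials $A$ with triple roots.

On the sphere, \eqref{uv} gives the four choices of $P$ in Table~\ref{T1}, with $Q$ the same function of $\phi$ or of $-\phi$. Each row admits $f''=a$, $g''=b$, which is the conformal factor in \eqref{metric}. This is why the energy can be left arbitrary.

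\begin{table}[ht]
\centering
\caption{Solutions of $P'^4=A(P)$ obtained from $\theta'^2=4a$, $a=\cos\theta$.}\label{T1}
\medskip
\begin{tabular}{llll}
\hline
$P$&$P'^2$&$A(P)$&Functions of the form $R(P)/P'^2$\\
\hline
$\tan\theta$&$4a^{-3}$&$16(1+P^2)^3$&$a^3,\ a,\ a^{-1}$\\[2pt]
$a^{-2}$&$16(1-a^2)a^{-5}$&$256P^3(P-1)^2$&$a^3,\ a,\ a^{-1},\ a^{-3},\ a/(1-a^2)$\\[2pt]
${\rm e}^{i\theta}$&$-4aP^2$&$4P^2(1+P^2)^2$&$1,\ a,\ a^{-1},\ \sin\theta,\ \tan\theta$\\[2pt]
$a$&$4a(1-a^2)$&$16P^2(1-P^2)^2$&$1,\ a,\ a^{-1}$\\
\hline
\end{tabular}
\end{table}

\begin{theorem}\label{sphere}
Put $W=4\xi^2\eta^2+\zeta^2$. For arbitrary constants $c_j$, let $\cV$ be one of
\begin{align*}
\cV^{\rm I}&=c_1W+\frac{c_2}{\zeta^2}+c_3\Bigl(\frac1{\xi^2}+\frac1{\eta^2}\Bigr)+c_4\,\frac{\xi^2+\eta^2}{(\xi^2-\eta^2)^2}+c_5\,\frac{W}{\zeta^6},\\
\cV^{\rm II}&=c_1W+\frac{c_2}{\zeta^2}+\frac{c_3}{\xi^2}+\frac{c_4}{\eta^2},\\
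\cV^{\rm III}&=\frac{c_1}{\sqrt{1-\xi^2}\sqrt{1-\eta^2}}+\frac{c_2}{\zeta^2}+\frac{c_3}{\xi^2}+\frac{c_4}{\eta^2},\\
\cV^{\rm IV}&=\frac{c_1}{\sqrt{1-\xi^2}\sqrt{1-\eta^2}}+\frac{c_2}{\zeta^2}+\frac{c_3}{\eta^2}+\frac{c_4\,\xi}{\sqrt{1-\xi^2}}+\frac{c_5\,\xi}{\zeta^2\sqrt{1-\eta^2}}.
\end{align*}
Then $\cT+\cV$ has a quartic integral with leading part $\cS^2$, and $-\frac12\hbar^2\Delta_S+\cV$ commutes with an operator of principal symbol $\cS^2$. Their coefficients are polynomial in the $c_j$. They are rational in $\xi,\eta,\zeta$ and, in cases {\rm III} and {\rm IV}, in the two square roots. They are holomorphic away from the poles of $\cV$ and the branch points of these roots.
\end{theorem}

\begin{proof}
\emph{Choice of $F$.} We take
\begin{equation}
F=f(u)+g(v)+m_1L_1+m_2L_2,\qquad f''=N(\theta),\quad g''=N(\phi),\label{F}
\end{equation}
with the following data.
\begin{itemize}
\item In cases I and II, $L_1=\log(\tan\theta+\tan\phi)$ and $L_2=\log(\tan\theta-\tan\phi)$. In case I, $m_1=m_2$ and $N$ is a combination of the functions in row 2 of Table~\ref{T1}. In case II, $m_1,m_2$ are arbitrary and $N$ comes from row 1.
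\item In cases III and IV, $L_1=\log\xi$ and $L_2=\log\eta$. In case III, $m_1,m_2$ are arbitrary and $N$ comes from row 4. In case IV, $m_1=0$ and $N$ comes from row 3.
\end{itemize}
Write $\langle N\rangle=\Delta_S(f+g)=(N(\theta)+N(\phi))/(a+b)$. By \eqref{ab},
\begin{gather*}
\langle a\rangle=1,\quad\langle a^{-1}\rangle=\frac1{\zeta^2},\quad\langle a^3\rangle=W,\quad\langle a^{-3}\rangle=\frac W{\zeta^6},\quad
\Bigl\langle\frac a{1-a^2}\Bigr\rangle=\frac{\xi^2+\eta^2}{(\xi^2-\eta^2)^2},\\
\langle1\rangle=\frac1{\cos s\cos t},\qquad\langle\sin\theta\rangle=\tan s,\qquad\langle\tan\theta\rangle=\frac{\sin s}{\zeta^2\cos t}.
\end{gather*}
In cases I and II we have $L_1=\log(\zeta^{-2}\sin2s)$ and $L_2=\log(\zeta^{-2}\sin2t)$, so \eqref{logs} gives
$$
\Delta_SL_1=2\zeta^{-2}-\xi^{-2},\qquad\Delta_SL_2=2\zeta^{-2}-\eta^{-2}.
$$
In cases III and IV, \eqref{logs} applies directly. In each case we can therefore solve $\Delta_SF=2(\cV-E)$ with $F$ linear in the $c_j$ and $E$. The energy enters only through the term $-2Ea$ of $N$.

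\emph{Exactness.} In case I, $L_1+L_2=\log(a^{-2}-b^{-2})$, so Proposition~\ref{res} applies with row 2. In case IV,
$$
L_2=\log({\rm e}^{i\theta}-{\rm e}^{i\phi})-\tfrac i2(\theta+\phi)+{\rm const},\qquad\theta''=-2\sin\theta,
$$
so it applies with row 3.

In cases II and III, fix $N$. Proposition~\ref{res} then applies on each of the three lines $m_1=0$, $m_2=0$ and $m_1=m_2$. In case II we use row 1, row 1 with $\phi\to-\phi$, and row 2, respectively. In case III we use row 3, row 3 with $\phi\to-\phi$, and row 4, since $L_1+L_2=\log(a-b)+{\rm const}$. The function $N$ is even and is admitted by each row involved.

The forms $\omega$ and $\tilde\omega$ are polynomials of degree at most two in $(m_1,m_2)$. Modulo differentials of algebraic functions they vanish on three distinct lines, and hence identically. So Proposition~\ref{crit} applies in all four cases, with algebraic $e,\tilde e$ that can be chosen polynomial in the parameters. By \eqref{X} and \eqref{metric}, the quartic part of the integral is $-4\cS^2$.

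\emph{Rationality.} Continue the integral along a closed loop, which in cases III and IV is required to preserve both square roots. Then $(a,b)$ returns to $(a,b)$ or, in cases I and II only, to $(-b,-a)$. Since $du^2=da^2/(4a(1-a^2))$, the pair $(u,v)$ becomes $(\pm u,\pm v)$ or $(\pm iv,\pm iu)$, up to translations.

The tensor $N(\theta)\,du^2+N(\phi)\,dv^2$ is preserved. In cases I and II this is because $N$ is an odd function of $a$. In cases III and IV it is because $\theta,\phi$ are preserved modulo $2\pi$. The $L_j$ change by constants, so $F$ changes by an affine function of $(u,v)$. These substitutions preserve $\omega$, $\tilde\omega$, and the expressions \eqref{X} and \eqref{Xq} apart from $e,\tilde e$. Thus $e$ and $\tilde e$ can change only by additive constants, and these vanish because $e,\tilde e$ are algebraic. All coefficients are algebraic and single-valued, hence rational.

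\emph{Regularity.} Suppose that some coefficient has a pole along a curve $h=0$ on which $\cV$ is generically holomorphic. Let $\sigma$ be the homogeneous part of highest degree of the integral, or of the symbol of the operator, that has such a pole. The commutation relation shows that $\{\cT,\sigma\}$ has no pole on $h=0$. But $\{\cT,h\}$ is a non-zero linear form in the momenta, so bracketing with $\cT$ raises the order of the pole by one. This is a contradiction.
\end{proof}

\section{The curved H\'enon--Heiles Hamiltonians}

We now choose the constants $c_j$, as functions of $\kk$, so that the flat limit exists. Put
$$
C=1-\kk x_1^2=x_0^2+\kk x_2^2,\qquad D=x_0^2-\kk x_2^2,\qquad R_i=\sqrt{1-\kk x_i^2}.
$$
The first four curved RDG potentials of~\cite{BBHM} are
\begin{gather*}
\cV_{\kk,1}=\frac{2x_0x_2}{D^2},\qquad
\cV_{\kk,2}=\frac{Cx_1^2+4x_0^2x_2^2}{D^2},\qquad
\cV_{\kk,3}=\frac{2(1+C)x_0x_1^2x_2+8x_0^3x_2^3}{D^2},\\
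\cV_{\kk,4}=\frac{Cx_1^4+4(2+C)x_0^2x_1^2x_2^2+16x_0^4x_2^4}{D^2}.
\end{gather*}
From $D^2=C^2-4\kk x_0^2x_2^2$ we obtain
\begin{equation}
1+\kk\cV_{\kk,2}=C/D^2,\qquad\kk\cV_{\kk,4}=\cV_{\kk,2}-(x_1^2+4x_0^2x_2^2).\label{id}
\end{equation}
Below, membership in a family of Theorem~\ref{sphere} is meant up to an additive constant.

\medskip\noindent\textbf{The 1:12:16 system.} Define
\begin{equation}
\cV_\kk^{1:12:16}=\Omega\,\cV_{\kk,2}+\alpha\,\cV_{\kk,4}+\frac{\mu}{x_1^2}+\frac{\lambda\,C}{x_0^2x_2^2}+\nu\,\frac{x_1^2+4x_0^2x_2^2}{x_1^6}.\label{c1}
\end{equation}
Under \eqref{e2} with $\chi=0$,
$$
W=\kk(x_1^2+4x_0^2x_2^2),\qquad\frac1{\xi^2}+\frac1{\eta^2}=\frac{C}{\kk x_0^2x_2^2},\qquad\frac{\xi^2+\eta^2}{(\xi^2-\eta^2)^2}=\frac C{D^2}.
$$
By \eqref{id}, the potential \eqref{c1} belongs to family I. Its flat limit is \eqref{f7}.

\medskip\noindent\textbf{The 1:6:8 system.} Define
\begin{equation}
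\cV_\kk^{1:6:8}=\Bigl(\Omega+\frac\alpha2(1+D)(x_1^2+2x_2^2)\Bigr)\cV_{\kk,2}+\frac{\mu}{x_1^2}+\frac\gamma2\,\cV_{\kk,1}+\frac{\lambda\,C}{x_0^2x_2^2}+\nu\,\frac{D^2+\kk x_1^2}{x_1^6}.\label{c2}
\end{equation}
Its flat limit is \eqref{f6}, since $(q_1^2+2q_2^2)(q_1^2+4q_2^2)=q_1^4+6q_1^2q_2^2+8q_2^4$. Under \eqref{e2} with $\chi=\pi/4$,
$$
W=D^2+\kk x_1^2,\quad\frac1{\xi^2}+\frac1{\eta^2}=\frac{4C}{D^2},\quad\frac1{\xi^2}-\frac1{\eta^2}=4\ep\,\cV_{\kk,1},\quad\frac{\xi^2+\eta^2}{(\xi^2-\eta^2)^2}=\frac{C}{4\kk x_0^2x_2^2}.
$$
Moreover $1-D=\kk(x_1^2+2x_2^2)$, so \eqref{id} gives
\begin{equation}
\kk^2(1+D)(x_1^2+2x_2^2)\,\cV_{\kk,2}=(1-D^2)\Bigl(\frac C{D^2}-1\Bigr)=W+\frac C{D^2}-2.\label{id168}
\end{equation}
Hence \eqref{c2} belongs to family I if $\gamma=0$, and to family II if $\lambda=\nu=0$.

\medskip\noindent\textbf{The 1:6:1 and SK systems.} Define
\begin{align}
\cV_\kk^{1:6:1}&=\Omega\,\frac{\mathbf x^2}{x_0^2}+\frac{4\alpha}{\kk^2}\Bigl(1+\frac1{x_0^2}-\frac2{R_1R_2}\Bigr)+\frac{\mu}{x_1^2}+\frac{\lambda}{x_2^2},\label{c3}\\
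\cV_\kk^{\rm SK}&=\Omega\,\frac{\mathbf x^2}{x_0^2}+\frac{2\alpha\,x_2}{3\kk}\Bigl(\frac1{x_0^2R_1}-\frac1{R_2}\Bigr)+\frac{\mu}{x_1^2}.\label{c4}
\end{align}
Since $\kk\mathbf x^2/x_0^2=x_0^{-2}-1$, the map \eqref{e1} places them in families III and IV, respectively. Their flat limits follow from
\begin{align*}
1+\frac1{x_0^2}-\frac2{R_1R_2}&=\frac{\kk^2}4(x_1^4+6x_1^2x_2^2+x_2^4)+O(\kk^3),\\
\frac1{x_0^2R_1}-\frac1{R_2}&=\frac\kk2(3x_1^2+x_2^2)+O(\kk^2).
\end{align*}

\medskip\noindent\textbf{The KK system.} For each sign of $\kk$, fix a real number $w_0$ with $\kk w_0(1-w_0)>0$. For example, take $w_0=\frac12$ on $\mathbf S^2$ and $w_0=2$ on $\mathbf H^2$. Put
$$
\tau=4\sqrt{\kk w_0(1-w_0)},\qquad w=w_0+\frac{\tau x_0x_2D+4\kk(1-2w_0)x_0^2x_2^2}{C^2},
$$
and define
\begin{equation}
\cV_\kk^{\rm KK}=\Omega\,\cU_2+\alpha\,\cU_3+\frac{\mu}{x_1^2}+\nu\,\frac{C^2w+\kk x_1^2}{w_0\,x_1^6},\label{c5}
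\end{equation}
where
\begin{align*}
\cU_2&=\frac1C\Bigl(x_1^2+\frac{(w-w_0)^2}{\kk w(1-w)}\Bigr),\\
\cU_3&=\frac1{3\tau C}\Bigl(3x_1^2(w-w_0)+\frac{(w-w_0)^3}{\kk w(1-w)}+\kk x_1^4(1-3w+\kk x_1^2w)\Bigr).
\end{align*}
As $\kk\to0$ we have $(w-w_0)/\tau\to x_2$ and $\kk/\tau\to0$. Therefore $\cU_2\to x_1^2+16x_2^2$ and $\cU_3\to x_1^2x_2+\frac{16}3x_2^3$.

Choose $\chi$ in \eqref{e2} with $\sin^22\chi=w_0$ and $2\ep\sin4\chi=\tau$. Then $w=4\xi^2\eta^2/C^2$, so
$$
W=C^2w+\kk x_1^2,\qquad\frac1{\xi^2}+\frac1{\eta^2}=\frac4{Cw},\qquad\frac{\xi^2+\eta^2}{(\xi^2-\eta^2)^2}=\frac1{C(1-w)}.
$$
Partial fractions in $w$ give
\begin{equation}
\begin{aligned}
\kk\,\cU_2&=\frac{w_0^2}{Cw}+\frac{(1-w_0)^2}{C(1-w)}-1,\\
-3\kk\tau\,\cU_3&=W+\frac{w_0^3}{Cw}-\frac{(1-w_0)^3}{C(1-w)}+1-3w_0.
\end{aligned}\label{idKK}
\end{equation}
Hence \eqref{c5} belongs to family I.

\medskip\noindent\textbf{The KdV system.} Arbitrary frequencies need only a translation. With $c=(4\Omega_1-\Omega_2)/(2\alpha)$, the potential \eqref{f1} is a superposition of RDG potentials in the variables $(q_1,q_2-c)$. Accordingly, let $x\mapsto x'$ be the real isometry
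$$
x'=\bigl(x_0\cos\ep c+\ep x_2\sin\ep c,\ \ x_1,\ \ x_2\cos\ep c-\ep^{-1}x_0\sin\ep c\bigr),
$$
and define
\begin{equation}
\cV_\kk^{\rm KdV}=(\Omega_2c+3\alpha c^2)\cV_{\kk,1}(x')+(\Omega_1+\alpha c)\cV_{\kk,2}(x')+\frac\alpha4\cV_{\kk,3}(x')+\frac{\mu}{x_1^2}+\Omega_2c^2+2\alpha c^3.\label{c6}
\end{equation}

\medskip\noindent\textbf{The 1:2:1 system.} Here we contract a quartic potential of Neumann type~\cite{Woj}. With $z_i=x_i^2$, $k_i=1-\kk\Omega_i/\alpha$ and $\Sigma=k_1z_1+k_2z_2$, define
\begin{equation}
\cV_\kk^{1:2:1}=k_1\Omega_1z_1+k_2\Omega_2z_2+\alpha\Sigma^2+\frac\mu{z_1}+\frac\lambda{z_2}.\label{c7}
\end{equation}

We can now state the main result.

\begin{theorem}\label{main}
Let $\cV$ be any of the seven potentials \eqref{f1}--\eqref{f7}, and let $\cV_\kk$ be the curved potential with the same label. Then $\cV_\kk\to\cV$ as $\kk\to0$, and the following hold for every real $\kk\neq0$.

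\emph{(i)} $\cH_\kk=\cT_\kk+\cV_\kk$ has a real integral $\cI_\kk$ that is functionally independent of $\cH_\kk$, single-valued, and analytic wherever $\cV_\kk$ is. It is quadratic in the momenta in the {\rm KdV} and {\rm 1:2:1} cases. Otherwise it is quartic with leading part $\cS_\kk^2$, where
$$
\cS_\kk=\begin{cases}
J_{01}J_{02}&\text{\rm for SK and 1:6:1},\\
J_{01}J_{12}&\text{\rm for 1:12:16},\\
J_{01}^2-\kk J_{12}^2&\text{\rm for 1:6:8},\\
J_{01}^2-\kk J_{12}^2-\dfrac{\tau}{2w_0}J_{01}J_{12}&\text{\rm for KK}.
\end{cases}
$$

\emph{(ii)} The operator $-\frac12\hbar^2\Delta_\kk+\cV_\kk$, where $\Delta_\kk$ is the Laplace--Beltrami operator, commutes with a differential operator $\hat\cI_\kk$ whose principal symbol is the leading part of $\cI_\kk$.

\emph{(iii)} As $\kk\to0^\pm$, both $\cI_\kk$ and $\hat\cI_\kk$ tend to integrals of the flat system that are independent of its Hamiltonian. Near $\kk=0$ the dependence on $\kk$ is analytic, except in the {\rm KK} case, where it is analytic in $\sqrt{|\kk|}$ on each side.
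\end{theorem}

\begin{proof}
\emph{The separable cases.} By~\cite[Theorem 3]{BBHM} and~\cite[Proposition 5]{BBH15}, the Hamiltonian $\cT_\kk+\sum_n\alpha_n\cV_{\kk,n}+\mu/x_1^2$ has the integral
$$
J_{01}J_{12}+x_1^2\sum_n\alpha_n\cV_{\kk,n-1}-\frac{2\mu x_0x_2}{x_1^2},\qquad\cV_{\kk,0}=\frac C{D^2}.
$$
The isometry $x\mapsto x'$ is analytic in $\kk$ and carries this to an integral for \eqref{c6}.

For \eqref{c7}, take $\cI_\kk=\frac12(\Omega_2J_{01}^2+\Omega_1J_{02}^2+\alpha J_{12}^2)+Y$ with
$$
Y=\Sigma\,(\alpha\Omega_2k_1z_1+\alpha\Omega_1k_2z_2+\Omega_1\Omega_2)+\mu\,\frac{\Omega_2x_0^2+\alpha z_2}{z_1}+\lambda\,\frac{\Omega_1x_0^2+\alpha z_1}{z_2}.
$$
With $\partial_i=\partial/\partial z_i$, the condition $\{\cH_\kk,\cI_\kk\}=0$ consists of
$$
\partial_1Y-\kk(z_1\partial_1+z_2\partial_2)Y=\Omega_2x_0^2\,\partial_1\cV_\kk+\alpha z_2(\partial_1-\partial_2)\cV_\kk
$$
and the equation with $1\leftrightarrow2$. Both follow by substitution, using $\kk\Omega_i=\alpha(1-k_i)$. If $\Omega_1=\Omega_2$, we use the integral $\frac12J_{12}^2+\mu z_2/z_1+\lambda z_1/z_2$ instead.

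Each of these integrals has the form $\frac12K^{ij}\pi_i\pi_j+Y$, where $K$ is a Killing tensor and $\nabla Y=K\nabla\cV_\kk$. In constant curvature $\nabla_iK^{ij}\nabla_j$ commutes with $\Delta_\kk$~\cite{Carter}. The relation $\nabla Y=K\nabla\cV_\kk$ gives $[\Delta_\kk,Y]=[\nabla_iK^{ij}\nabla_j,\cV_\kk]$. So $\hat\cI_\kk=-\frac12\hbar^2\nabla_iK^{ij}\nabla_j+Y$ satisfies (ii), and (iii) is evident from the formulas.

\emph{The other five cases: existence.} We have $\cH_\kk=\kk(\cT+\cV_\kk/\kk)$, and we showed above that $\cV_\kk/\kk$ belongs to a family of Theorem~\ref{sphere}. The constants $c_j$ are linear in the couplings $\Omega,\alpha,\mu,\lambda,\gamma,\nu$ and are Laurent polynomials in $\ep$. Theorem~\ref{sphere} and \eqref{S} give classical and quantum integrals with the stated leading parts and regularity, possibly with complex coefficients. We must show that they can be chosen without a pole at $\ep=0$.

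\emph{Rescaled coordinates.} Put $u=v=0$ at the image of $O$, and set $(u,v)=\varrho\,(\bar u,\bar v)$. We take $\varrho=\ep$, except in the 1:12:16 case, where $\varrho^2=\ep$.

In the four cases with $\varrho=\ep$ we have $a+b\ne0$ at $O$. So $(u,v)$ are regular coordinates there, and $(\bar u,\bar v)$ tend to linear coordinates on the plane. In the 1:12:16 case, $a=\ep\bar u^2(1+O(\kk))$ and $b=\ep\bar v^2(1+O(\kk))$. By \eqref{ab}, $(\bar u,\bar v)$ then tend to parabolic coordinates.

Thus, near a generic point of the plane, $(\bar u,\bar v)$ are coordinates that depend holomorphically on $\ep$ at $\ep=0$. Call a function \emph{regular} if it is holomorphic there. The conformal factor $\Lambda=\varrho^2(a+b)/\kk$ is regular with non-zero limit. The function \eqref{F} for $(\cV_\kk-E)/\kk$ satisfies
$$
U=F_{\bar u\bar u}+F_{\bar v\bar v}=2\Lambda(\cV_\kk-E),
$$
so $U$ is regular. We apply Proposition~\ref{crit} in the barred coordinates. This multiplies the integrals by $\varrho^4$, and their leading part becomes $\cS_\kk^2$ times a non-zero constant independent of $\ep$.

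\emph{The mixed derivative is regular.} We have $F_{\bar u\bar v}=\varrho^2(m_1L_1+m_2L_2)_{uv}$, and we check each case.
\begin{itemize}
\item For 1:6:1 and SK, $m_1L_1+m_2L_2=-2\lambda\log x_2-2\mu\log x_1+{\rm const}$, with $\lambda=0$ for SK.
\item For 1:12:16, it equals $-2\lambda\log\bigl((\ep/a)^2-(\ep/b)^2\bigr)+{\rm const}$, and $a/\ep$, $b/\ep$ are regular.
\item For KK, $a=O(u^2)$ and $b(0)\ne0$. Hence $(L_1+L_2)_{uv}=\bigl(\log(1-a^2/b^2)\bigr)_{uv}=O(u^3)$. By \eqref{idKK}, $m_1=m_2=O(\ep^{-5})$, and this pole is cancelled by $\varrho^2u^3=\ep^5\bar u^3$.
\item For 1:6:8, we have in addition $\phi(0)=0$, so $b$ is even in $v$ and $(L_1+L_2)_{uv}=O(u^3v)$. Also $L_1-L_2=2\operatorname{artanh}(\cot\theta\tan\phi)$ has mixed derivative $O(u)$. By \eqref{c2} and \eqref{id168}, $m_1+m_2=O(\ep^{-6})$ and $m_1-m_2=O(\ep^{-3})$. These poles are cancelled by $\varrho^2u^3v=\ep^6\bar u^3\bar v$ and $\varrho^2u=\ep^3\bar u$.
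\end{itemize}

\emph{The integrals are regular.} Since $U$ and $F_{\bar u\bar v}$ are regular, so are all third derivatives of $F$. The polar part $\delta(\ep)$ of the Laurent series of $F_{\bar u\bar u}$ is therefore independent of position, and that of $F_{\bar v\bar v}$ is $-\delta(\ep)$. Consequently
$$
0=d\omega=\bigl(2\delta(\ep)\,U_{\bar u\bar v}+\text{regular}\bigr)\,d\bar u\wedge d\bar v .
$$
At $\ep=0$ the function $U_{\bar u\bar v}$ is not identically zero for generic couplings:
\begin{itemize}
\item For KK and 1:6:8, the coordinates are multiples of $q_1,q_2$, and the $\alpha$ term contributes.
\item For SK and 1:6:1, they are multiples of $q_2\pm q_1$, and the $\mu$ term contributes.
\item For 1:12:16, the $\lambda$ term of $U$ is a multiple of $(\bar u-\bar v)^{-2}+(\bar u+\bar v)^{-2}$.
\end{itemize}
So $\delta=0$ generically. Since $\delta$ is linear in the couplings and $E$, it always vanishes.

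It follows that $\omega$ and $\tilde\omega$ are regular. The polar parts of $e$ and $\tilde e$ are then independent of position, and we subtract them. Now \eqref{X} and \eqref{Xq} are regular, and hence so are the integrals. Their coefficients are meromorphic in $(x_1,x_2,\ep)$ and have no pole along $\ep=0$, so they converge wherever the flat potential is regular.

\emph{Reality and independence.} Normalize the leading part to $\cS_\kk^2$. Except in the KK case, $\cH_\kk$ and $\cS_\kk$ are even in $\ep$. Averaging over $\pm\ep$ then makes the integrals analytic in $\kk$. In all five cases $\cH_\kk$ and $\cS_\kk$ are real, so we may take the real parts of the coefficients.

Finally, if $\cI_\kk$ and $\cH_\kk$ were functionally dependent, so would be their leading parts. By homogeneity, the leading part of $\cI_\kk$ would be a constant times a power of $\cT_\kk$. This fails in all seven cases and for every $\kk$, including $\kk=0$.
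\end{proof}

\section{Concluding remarks and open problems}

Theorem~\ref{main} contains the Hamiltonian of~\cite{BBHM} as the case \eqref{c6} with $\Omega_2=4\Omega_1$ and $\mu=0$. It also links three systems that look unrelated in the plane. The 1:12:16 system, the 1:6:8 system with $\gamma=0$ and the KK system are all flat limits of the single rational potential $\cV^{\rm I}$, taken at different points of the great circle $\zeta=0$.

Suppose that, in one of the five cases with a quartic integral, the only flat integrals of the form $\frac12K^{ij}p_ip_j+Y$ are combinations of $1$ and $\cH$. A quartic integral that is even in the momenta is then determined by its leading part, up to such a combination. So our limit is the known flat integral. In this situation the curved system has no second quadratic integral either, for small $|\kk|$. Otherwise we could normalize its Killing tensor $K$ modulo the metric and pass to the limit in $d(K\,d\cV_\kk)=0$ along a sequence $\kk\to0$, which would give a second quadratic integral of the flat system.

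The classical systems extend to any dimension $n\geq 3$. Regard $x_1>0$ as the radius of a vector in $\mathbb R^{n-1}$ with total angular momentum $\mathbf L$. This replaces $\mu$ by $\mu+\frac12\mathbf L^2$ in $\cH_\kk$ and $\cI_\kk$. Together with the quadratic Casimirs of $\mathfrak{so}(2)\subset\dots\subset\mathfrak{so}(n-1)$, these give $n$ independent commuting functions on the region $x_1>0$ of $\mathbf S^n$ or $\mathbf H^n$.

Several questions are not settled here. Our KK deformation is analytic in $\sqrt{|\kk|}$, and we do not know an algebraic one that is analytic in $\kk$. Our quantum result concerns commuting differential operators, so self-adjoint extensions and spectra remain to be studied. We have also not found separating variables for the families of Theorem~\ref{sphere}. Finally, one may ask whether every planar system with a polynomial integral has a curved counterpart. The three-particle Toda lattice is a natural test case.

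\end{document}
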